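# Validity of the coupled NLS reduction and instability of its solitary waves in a kagome lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study small oscillations of a Klein–Gordon kagome lattice near the point where the flat band touches the optical band. Wattis, Gordoa and Pickering formally derived a coupled nonlinear Schrödinger (NLS) system for this regime and approximated a vortex wave. They left its stability open, both in the NLS system and in the lattice. We prove an error bound for their reduction, and show that smooth solitary waves exist exactly when the nonlinearity is hard and the frequency lies above the flat band. Our main result is that every such wave, whatever its symmetry, is nonlinearly orbitally unstable. In the lattice, the corresponding wave of amplitude $\epsilon$ can be destroyed by a small perturbation in a time of order $\epsilon^{-2}\log(1/\epsilon)$, and this order is sharp. We also prove that a small, time-reversible exact breather above the flat band has a real unstable Floquet multiplier whenever its intensity varies slowly between cells.

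**Highlights**

- The coupled NLS system is justified with an error estimate.
- All of its smooth solitary waves are unstable.
- Stable small reversible breathers above the flat band must vary on the lattice scale.

**Keywords:** kagome lattice, flat band, coupled NLS, discrete breathers, orbital instability.

## 1. Introduction

We consider a kagome lattice with linear nearest-neighbour coupling and a quartic on-site potential. At zero wavevector its two highest bands meet tangentially, so a wave packet there has a two-component envelope. The resulting system disperses gradient fields but not divergence-free fields. We show that this lack of dispersion destabilises every smooth solitary wave: divergence-free ripples of arbitrarily short wavelength stay in place and grow. For real profiles their growth rate is $1/\sqrt3$ times the distance of the wave's frequency from the flat band, whatever the shape of the wave.

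### 1.1 Mathematical results

The closest work is that of Wattis, Gordoa and Pickering [1]. They obtain the envelope system by multiple scales, find its radial similarity reduction, and simulate a Bessel-type approximation to a vortex. They observe that the Vakhitov–Kolokolov criterion, if it applies, would suggest instability. The system, the first correction term and the radial reduction used below are theirs.

MacKay and Aubry [2] construct breathers from the anticontinuum limit. Kirrmann, Schneider and Mielke [3] give a method for justifying modulation equations with cubic nonlinearity, which we follow in Section 2. Bambusi, Paleari and Penati [4] construct small breathers near NLS ground states on the chain and the square lattice, where there is no flat band.

On the kagome lattice, Vicencio and Johansson [5] find discrete NLS solitons bifurcating from the flat band. Hofstrand [6] gives compact Klein–Gordon breathers and computes their Floquet multipliers. Shi *et al.* [7] develop a stability theory for minimal compact flat-band solitons. These flat-band modes are concentrated on a few nodes, whereas the waves considered here cover many cells.

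### 1.2 Methods from other applications

Rotating the envelope vector through a right angle turns the stationary problem into a planar curl–curl equation, of the kind studied by Bartsch *et al.* [8]. Short-wave instability criteria come from fluid mechanics; see Lifschitz and Hameiri [9]. Friedlander, Strauss and Vishik [10] deduce nonlinear instability from an eigenvalue lying beyond the essential spectrum, and Lu and Texier [11] treat instability of high-frequency oscillations in semilinear systems.

Our treatment of a fast phase as an extra variable is borrowed from geometric optics [12]. The counting argument in Section 4.2 is a quantitative, time-periodic form of the criterion of Jones [13] and Grillakis [14]. The compact flat-band states used there are standard [15].

### 1.3 Outline

Section 2 justifies the reduction (Theorem 1). Section 3 determines when solitary waves exist (Theorem 2) and proves that they are all unstable (Theorem 5). Section 4 returns to the lattice, treating lifetimes (Theorem 6) and exact breathers (Theorem 7). Section 5 gives conclusions and the questions that remain.

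## 2. Asymptotic analysis with error bounds

### 2.1 Formulation of the lattice equations

Put $h=\sqrt3$. Cells lie at the points $\mathbf r=(m,hn)$ with $m+n$ even, and each carries three real displacements $q^K$, $K\in\{A,B,C\}$. Let $d_A=(0,0)$, $d_B=(1,h)$ and $d_C=(-1,h)$. The sums over the two kinds of triangle are
$$
S_1q(\mathbf r)=\sum_Kq^K(\mathbf r),\qquad S_2q(\mathbf r)=\sum_Kq^K(\mathbf r+d_K).
$$
The equations of motion of [1] can then be written as
$$
\ddot q+(\omega^2-\mathcal K)q+\beta q^3=0,\qquad \mathcal K=\gamma S_1^*S_1+\lambda S_2^*S_2,\qquad \omega^2=\Omega^2+3\gamma+3\lambda, \tag{2.1}
$$
where the cube is taken at each node. We assume $\Omega,\gamma,\lambda>0$ and $\beta\ne0$. The operator $\mathcal K$ is nonnegative, and its norm on $\ell^2$ and on $\ell^\infty$ is at most $3(\gamma+\lambda)$. Its kernel is the flat band, of frequency $\omega$.

Introduce $n_A=(0,2)$, $n_B=(-h,-1)$ and $n_C=(h,-1)$. Then $d_L-d_K=(n_K-n_L)/h$, so
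$$
(\mathcal Kq)^K(\mathbf r)=\gamma\sum_Lq^L(\mathbf r)+\lambda\sum_Lq^L\big(\mathbf r+(n_K-n_L)/h\big). \tag{2.2}
$$
This is invariant under a rotation by $120^\circ$ combined with a cyclic permutation of the labels. For $U\in\mathbb C^2$, direct calculation gives
$$
\sum_Kn_K=0,\qquad \sum_Kn_Kn_K^T=6I,\qquad \sum_K|n_K\cdot U|^2(n_K\cdot U)\,n_K=18\,\mathcal N(U), \tag{2.3}
$$
where
$$
\mathcal N(U)=\tfrac13\big(2|U|^2U+(U\cdot U)\bar U\big).
$$
Dot products never include conjugation. Except as a label, $C$ denotes a constant that may change from line to line.

### 2.2 The envelope system

In terms of the vector $U=(P,F)$, the coupled NLS system of [1] is
$$
2i\omega U_T=\alpha\nabla\operatorname{div}U+9\beta\,\mathcal N(U),\qquad \alpha=\frac{2\gamma\lambda}{\gamma+\lambda}. \tag{2.4}
$$
It is locally well posed in $H^s(\mathbb R^2)$ for $s\ge2$, since this space is an algebra and the linear flow is unitary on it.

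For $0<\epsilon\le1$, we compare the complex amplitude of the lattice with samples of the envelope:
$$
Z=\frac{1}{2\epsilon}\Big(q+\frac{i}{\omega}\dot q\Big),\qquad (\mathcal SU)^K(\mathbf r)=n_K\cdot U(\epsilon\mathbf r).
$$
Let $\|\cdot\|_W$ be the $L^1$ norm of the Fourier transform, on the plane or on the lattice, normalised so that it bounds the supremum norm with constant one. For lattice functions put
$$
\|f\|_\epsilon=\|f\|_W+\epsilon\|f\|_{\ell^2}.
$$
Nodewise products satisfy $\|fg\|_\epsilon\le\|f\|_W\|g\|_\epsilon$.

Fourier inversion shows that sampling a function does not increase its $W$ norm. Together with the Sobolev inequality on each cell, this gives
$$
\|f(\epsilon\,\cdot)\|_\epsilon\le C\|f\|_{H^2},\qquad 
\epsilon\|\mathcal SU\|_{\ell^2}\ge C^{-1}\|U\|_{L^2}-C\epsilon\|U\|_{H^2}. \tag{2.5}
$$

**Theorem 1.** *For each $M>0$ there is a constant $C$, depending only on $M$ and the lattice parameters, with the following property. Let $U\in C([0,T_0];H^8)$ solve (2.4), with $\|U(T)\|_W\le M$ and $\|U(T)\|_{H^8}\le M_1$, where $M_1\ge1$. Let $q$ solve (2.1), and put $\rho=\|Z(0)-\mathcal SU(0)\|_\epsilon$. If $C(\rho+\epsilon M_1^9)e^{CT_0}\le1$, then*
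$$
\|Z(t)-e^{-i\omega t}\mathcal SU(\epsilon^2t)\|_\epsilon\le C(\rho+\epsilon M_1^9)\,e^{C\epsilon^2t},\qquad 0\le t\le T_0/\epsilon^2 .
$$

The exponent does not depend on $M_1$. This will allow us to use rapidly oscillating envelopes. The proof occupies the next two subsections.

### 2.3 Correction terms

We approximate $q$ by $\epsilon\Psi$, where
$$
\Psi^K=(n_K\cdot U+\epsilon G+\epsilon^2J)\,e^{-i\omega t}+\epsilon^2I^Ke^{-3i\omega t}+\text{c.c.}
$$
All amplitudes are evaluated at $(\epsilon\mathbf r,\epsilon^2t)$. Write $\partial_K=n_K\cdot\nabla/h$ and
$$
\mathrm{Res}=\ddot\Psi+(\omega^2-\mathcal K)\Psi+\epsilon^2\beta\Psi^3 .
$$
We expand (2.2) in a Taylor series. The terms of order one vanish by (2.3).

#### 2.3.1 First correction, $\mathcal O(\epsilon e^{-i\omega t})$

These terms vanish if $3(\gamma+\lambda)G=2h\lambda\operatorname{div}U$, which defines $G$. It follows that
$$
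\lambda\partial_K(3G-2h\operatorname{div}U)=-\alpha\, n_K\cdot\nabla\operatorname{div}U .
$$

#### 2.3.2 Second correction, $\mathcal O(\epsilon^2)$

Using the last identity, the coefficient of $\epsilon^2e^{-i\omega t}$ in $\mathrm{Res}^K$ is
$$
n_K\cdot(-2i\omega U_T+\alpha\nabla\operatorname{div}U)+3\beta|n_K\cdot U|^2\,n_K\cdot U-3(\gamma+\lambda)J-\frac\lambda2\sum_L\partial_L^2(n_L\cdot U).
$$
A triple $c^K$ vanishes exactly when $\sum c^Kn_K=0$ and $\sum c^K=0$. By (2.3), the first condition is (2.4). The second defines $J$:
$$
3(\gamma+\lambda)J=\beta\sum_L|n_L\cdot U|^2\,n_L\cdot U-\frac\lambda2\sum_L\partial_L^2(n_L\cdot U).
$$
The third harmonic is removed by solving the positive definite system
$$
8\omega^2I^K+(\gamma+\lambda)\sum_LI^L=\beta(n_K\cdot U)^3 .
$$

### 2.4 Control of the remainder

Every remaining term of $\mathrm{Res}$ carries a factor $\epsilon^3$. After $T$-derivatives are eliminated with (2.4), each is a product of at most nine factors involving at most six derivatives of $U$, or an average of translates of such a product. Hence (2.5) gives
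$$
\|\mathrm{Res}\|_\epsilon\le C\epsilon^3M_1^9,\qquad 
\big\|\tfrac12(\Psi+i\dot\Psi/\omega)-e^{-i\omega t}\mathcal SU\big\|_\epsilon\le C\epsilon M_1^9 .
$$
Since $\epsilon M_1^9\le1$, we also have $\|\Psi\|_W\le C$.

Writing $q=\epsilon(\Psi+R)$ leads to
$$
\ddot R+(\omega^2-\mathcal K)R=-\epsilon^2\beta(3\Psi^2R+3\Psi R^2+R^3)-\mathrm{Res}.
$$
The symbol of $\omega^2-\mathcal K$ is Hermitian, with eigenvalues in $[\Omega^2,\omega^2]$. The linear flow is therefore bounded, uniformly in $t$ and $\epsilon$, in the norm $E=\|R\|_\epsilon+\|\dot R\|_\epsilon$. While $E\le1$, Duhamel's formula gives
$$
E(t)\le C(\rho+\epsilon M_1^9)+C\epsilon^2\int_0^t\big(E(t')+\epsilon M_1^9\big)\,dt' .
$$
Gronwall's inequality yields the stated bound, and the smallness hypothesis keeps $E<1$ throughout. This proves Theorem 1. $\square$

## 3. Solitary waves of the coupled NLS system

In this section we rescale $x\in\mathbb R^2$ and $U$, but not $T$, so that (2.4) becomes
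$$
iU_T=\nabla\operatorname{div}U+\operatorname{sgn}(\beta)\,\mathcal N(U). \tag{3.1}
$$
A *solitary wave* is a solution $U=e^{-i\mu T}\Phi(x)$ with $\mu\in\mathbb R$ and $0\neq\Phi\in H^\infty=\bigcap_sH^s(\mathbb R^2;\mathbb C^2)$. Its profile satisfies
$$
\mathcal F(\Phi):=\nabla\operatorname{div}\Phi-\mu\Phi+\operatorname{sgn}(\beta)\,\mathcal N(\Phi)=0 . \tag{3.2}
$$
The corresponding lattice frequency is $\omega+\epsilon^2\mu$. In the notation of [1], $\mu=-\widetilde\Omega$.

### 3.1 Parameters which admit solitary waves

**Theorem 2.** *Solitary waves exist if and only if $\beta>0$ and $\mu>0$. Each satisfies $\max|\Phi|^2\ge2\mu$. For every $\mu>0$ and every integer $j\ge0$, there is a real, exponentially decaying vortex $\Phi=w(r)x/r$, $r=|x|$, for which $w$ has exactly $j$ positive zeros.*

*Proof.* Put
$$
N=\|\Phi\|_{L^2}^2,\qquad D=\|\operatorname{div}\Phi\|_{L^2}^2,\qquad I=\tfrac13\int\big(2|\Phi|^4+|\Phi\cdot\Phi|^2\big)>0.
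$$
Multiplying (3.2) by $\bar\Phi$ and integrating gives $\mu N+D=\operatorname{sgn}(\beta)I$.

Next multiply by $\chi(x/R)(x\cdot\nabla)\bar\Phi$, where $\chi$ is a smooth cutoff equal to one near the origin. Take real parts, integrate by parts and let $R\to\infty$. The first derivatives of $x\chi(x/R)$ are uniformly bounded, so dominated convergence applies. The three terms of (3.2) contribute $0$, $\mu N$ and $-\operatorname{sgn}(\beta)I/2$. Therefore
$$
D=\mu N=\tfrac12\operatorname{sgn}(\beta)I .
$$
This forces $\beta>0$ and $\mu>0$. The bound on $\max|\Phi|^2$ follows from $I\le N\max|\Phi|^2$.

For existence we use the theorem of Iaia and Warchall [16]. For each $j$ it gives an exponentially decaying $C^2$ solution $\psi=w(r)e^{i\vartheta}$ of $\nabla^2\psi-\mu\psi+|\psi|^2\psi=0$, where $\vartheta$ is the polar angle and $w$ is real with exactly $j$ positive zeros. Elliptic regularity gives $\psi\in H^\infty$. The field $\Phi=(\operatorname{Re}\psi,\operatorname{Im}\psi)$ is real and curl-free. Thus $\nabla\operatorname{div}\Phi=\nabla^2\Phi$ and $\mathcal N(\Phi)=|\Phi|^2\Phi$, and (3.2) holds. $\square$

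The Bessel-type approximation in [1] requires $\mu<0$, and the lattice simulations there use $\beta<0$. Neither choice admits a solitary wave in the present sense. From now on, $\beta>0$ and $\Phi$ is an arbitrary solitary wave.

### 3.2 Short-wave perturbations

Substituting $U=e^{-i\mu T}(\Phi+v)$ in (3.1) and linearising gives
$$
v_T=\mathcal Lv:=-i(\mathcal Av+\mathsf B\bar v),\qquad \mathcal A=\nabla\operatorname{div}-\mu+\mathsf A, \tag{3.3}
$$
with
$$
\mathsf A=\tfrac23\big(|\Phi|^2I+\Phi\bar\Phi^T+\bar\Phi\Phi^T\big),\qquad 
\mathsf B=\tfrac13\big((\Phi\cdot\Phi)I+2\Phi\Phi^T\big).
$$
The matrix $\mathsf A$ is real and symmetric, so $\mathcal A$ is self-adjoint and bounded above.

For a real unit vector $e$, let $a(x,e)=e\cdot\mathsf Ae$ and $b(x,e)=e\cdot\mathsf Be$. We shall see that a short divergence-free wave polarised along $e$ has an amplitude $z$ obeying
$$
iz_T=(a-\mu)z+b\bar z . \tag{3.4}
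$$
The exponents of this equation are $\pm\sqrt{|b|^2-(a-\mu)^2}$. We define
$$
\sigma(x,e)=\sqrt{\max\{|b|^2-(a-\mu)^2,\,0\}},\qquad \sigma_e=\max_{x,e}\sigma(x,e).
$$
The maximum is attained because $\Phi\to0$ at infinity.

**Lemma 3.** *We have $\mu/\sqrt{15}\le\sigma_e\le\mu/\sqrt3$. If $\Phi$ is real, then $\sigma_e=\mu/\sqrt3$.*

*Proof.* Let $u_1,u_2$ be the components of $\Phi$ along $e$ and perpendicular to it. Then
$$
a=2|u_1|^2+\tfrac23|u_2|^2,\qquad b=u_1^2+\tfrac13u_2^2 .
$$
Hence $|b|\le a/2$, and $\sigma^2\le\max_a\{a^2/4-(a-\mu)^2\}=\mu^2/3$. For real $\Phi$, equality holds at a point where $|\Phi|^2=2\mu/3$, with $e$ parallel to $\Phi$. Such a point exists by Theorem 2.

In general, choose $e$ to maximise $a$ at each $x$. This also maximises $|u_1|$, so $|u_2|\le|u_1|$. Consequently $|b|\ge a/4$ and $a\ge\frac43|\Phi|^2$. The maximal value of $a$ is continuous in $x$, tends to zero at infinity, and is at least $8\mu/3$ somewhere. It therefore equals $16\mu/15$ at some point, and there $\sigma^2\ge a^2/16-(a-\mu)^2=\mu^2/15$. $\square$

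### 3.3 Faster modes are eigenfunctions

We complexify (3.3) by replacing $(v,\bar v)$ with independent fields $\mathbf v=(v_1,v_2)$. The generator is a bounded perturbation of a skew-adjoint operator on $L^2$. Let $\sigma_0$ be the exponential growth bound of the group that it generates.

**Lemma 4.** *If $\sigma_0>\sigma_e$, the generator has an eigenvalue $\Lambda$ with $\operatorname{Re}\Lambda=\sigma_0$, and an eigenfunction in $H^\infty$.*

*Proof.* The Gearhart–Prüss theorem [17] states that, in a Hilbert space, the growth bound is the infimum of those $c$ for which the resolvent exists and is uniformly bounded on $\operatorname{Re}\Lambda>c$. Hence there are unit vectors $\mathbf v_n$ and numbers $\Lambda_n$, with $\operatorname{Re}\Lambda_n\to\sigma_0$, such that in $L^2$
$$
(\mathcal A-i\Lambda_n)v_{1,n}+\mathsf Bv_{2,n}\to0,\qquad 
(\mathcal A+i\Lambda_n)v_{2,n}+\bar{\mathsf B}v_{1,n}\to0 . \tag{3.5}
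$$

Suppose that $|\operatorname{Im}\Lambda_n|\to\infty$ along a subsequence. Since $\mathcal A$ is bounded above, one of the inverses $(\mathcal A\mp i\Lambda_n)^{-1}$ tends to zero, and so does the corresponding component of $\mathbf v_n$. The other inverse has norm at most $1/\operatorname{Re}\Lambda_n$, so the other component also tends to zero. This is impossible. We may therefore assume that $\Lambda_n\to\Lambda$ and $\mathbf v_n\rightharpoonup\mathbf v$.

Now (3.5) reads $\nabla\operatorname{div}\mathbf v_n+\mathsf C\mathbf v_n\to0$, where differential operators act on the two fields separately and
$$
\mathsf C(x)=\begin{pmatrix}\mathsf A-\mu-i\Lambda&\mathsf B\\ \bar{\mathsf B}&\mathsf A-\mu+i\Lambda\end{pmatrix}.
$$
Consider the first-order $4\times4$ system
$$
\mathcal E\mathbf v=\big(\operatorname{div}\mathbf v,\ \operatorname{curl}(\mathsf C\mathbf v)\big).
$$
A null vector of its symbol at a wavevector $\xi\neq0$ has the form $(z_1e,z_2e)$ with $e\perp\xi$. It can be nonzero only if $\Lambda^2=|b|^2-(a-\mu)^2$. Because $\operatorname{Re}\Lambda>\sigma_e$, the two sides stay a positive distance apart for all $x,e$. Thus $\mathcal E$ is uniformly elliptic, and it satisfies the interior estimate [18]
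$$
\|\mathbf f\|_{L^2(B_R)}\le C\big(\|\mathcal E\mathbf f\|_{H^{-1}(B_{2R})}+\|\mathbf f\|_{H^{-1}(B_{2R})}\big).
$$

Suppose that $\mathbf v=0$. The sequence $\operatorname{div}\mathbf v_n$ is bounded in $H^1$, so it tends to zero locally in $L^2$. Also $\operatorname{curl}(\mathsf C\mathbf v_n)\to0$ in $H^{-1}$. The estimate and Rellich's theorem give $\mathbf v_n\to0$ locally in $L^2$. As $\mathsf A$ and $\mathsf B$ vanish at infinity, their contributions to (3.5) tend to zero. The remaining operators $\nabla\operatorname{div}-\mu\mp i\Lambda$ are invertible, so $\mathbf v_n\to0$, a contradiction.

Hence $\mathbf v$ is an eigenfunction. If $\mathbf v\in H^s$, the eigenvalue equation gives $\mathcal E\mathbf v=(\operatorname{div}\mathbf v,0)\in H^{s+1}$, and uniform ellipticity gives $\mathbf v\in H^{s+1}$. $\square$

### 3.4 Nonlinear instability

Let $\mathcal O$ be the orbit of $\Phi$ under phase shifts, translations, rotations and reflections. Its members all solve (3.2) and have the same $H^1$, $H^2$ and $L^\infty$ norms.

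**Theorem 5.** *Let $\Phi$ be any solitary wave, let $s\ge2$ be an integer, and let $0<\sigma<\sigma_e$. There are constants $\eta_0,M>0$ such that, for every sufficiently small $\delta>0$, equation (3.1) has a solution $U\in C([0,T_*];H^s)$, with $T_*=\sigma^{-1}\log(1/\delta)$, for which*
$$
\|U(0)-\Phi\|_{H^s}\le\delta,\qquad \inf_{\Phi'\in\mathcal O}\|U(T_*)-\Phi'\|_{L^2}\ge\eta_0 .
$$
*Moreover, $\|U(T)\|_W\le M$ and $\|U(T)\|_{H^s}\le\delta^{-1}$ on $[0,T_*]$.*

Thus a perturbation that is small in an arbitrarily strong Sobolev norm changes the wave by a fixed amount in $L^2$.

*Proof.* Put $\sigma_*=\max\{\sigma_0,\sigma_e\}$, and fix $\tau>0$ with
$$
(3s+1)\tau<\min\{\sigma,\ \sigma_*-\sigma\}.
$$
Constants below are independent of $\delta$ and of the amplitude $\eta$ introduced in Step 3.

*Step 1: a fast phase.* Let $(x_0,e)$ maximise $\sigma(x,e)$. Write $(p_1,p_2)^\perp=(-p_2,p_1)$, and define $e'$ by $e=e'^\perp$. Set $k=e^{3\tau T_*}$ and $\mathbf k=ke'$.

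We seek the perturbation as a function $v(x,\theta,T)$ that is $2\pi$-periodic in $\theta$, replacing $\nabla$ by $\nabla_{\mathbf k}=\nabla+\mathbf k\partial_\theta$. A solution of this extended problem gives a solution of the original one on setting $\theta=\mathbf k\cdot x$. We work in the algebra $Y=H^{s+1}(\mathbb R^2\times\mathbb T)$. Expanding in a Fourier series in $\theta$ shows that the restriction $v^\sharp(x)=v(x,\mathbf k\cdot x)$ satisfies
$$
\|v^\sharp\|_{L^2}+\|v^\sharp\|_W\le C\|v\|_Y,\qquad \|v^\sharp\|_{H^s}\le Ck^s\|v\|_Y . \tag{3.6}
$$

Let $\mathcal L_{\mathbf k}$ be the extended linearised operator. The shear $\theta\mapsto\theta+\mathbf k\cdot x$ is unitary on $L^2$ and turns $\mathcal L_{\mathbf k}$ into $\mathcal L$. Hence $\|e^{T\mathcal L_{\mathbf k}}\|_{L^2\to L^2}\le Ce^{(\sigma_*+\tau/2)T}$ for $T\ge0$.

Derivatives in $x$ and $\theta$ commute with $\nabla_{\mathbf k}\operatorname{div}_{\mathbf k}$. Their commutators with $\mathsf A$ and $\mathsf B$ are of lower order and independent of $k$. By Duhamel's formula, each derivative therefore costs at most a factor $C(1+T)$. Uniformly in $k$,
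$$
\|e^{T\mathcal L_{\mathbf k}}\|_{Y\to Y}\le Ce^{(\sigma_*+\tau)T},\qquad T\ge0. \tag{3.7}
$$

*Step 2: a growing approximate solution.* For $T\le0$ we construct $V$ such that
$$
\|V(T)\|_Y+k\,\|V_T-\mathcal L_{\mathbf k}V\|_Y\le Ce^{(\sigma_*-\tau)T}. \tag{3.8}
$$

*Case (i): $\sigma_0>\sigma_e$.* Take the eigenfunction from Lemma 4 and set $V=e^{\Lambda T}v_1+\overline{e^{\Lambda T}v_2}$. This solves (3.3) exactly and is independent of $\theta$. After multiplying the eigenfunction by $i$ if necessary, $V(0)\ne0$. Also $\mathcal LV(0)\neq0$, since otherwise $V$ would be constant in time.

*Case (ii): $\sigma_0\le\sigma_e$.* On a small ball about $x_0$ we have $\sigma(x,e)\ge\sigma_*-\tau/2>0$. There, (3.4) is a real $2\times2$ system with simple eigenvalues $\pm\sigma(x,e)$. It has a smooth nonzero eigenvector $\zeta(x)$ for the positive eigenvalue. Choose a nonzero smooth real cutoff $\chi$ supported in the ball, and put
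$$
z=\chi\zeta\, e^{\sigma(x,e)T},\qquad g=e'\cdot(\mathsf Ae\,z+\mathsf Be\,\bar z),
$$
$$
V=k^{-1}\nabla_{\mathbf k}^\perp(z\sin\theta)+k^{-2}g\,e'\cos\theta .
$$
The first term of $V$ is annihilated by $\operatorname{div}_{\mathbf k}$. Consequently
$$
V=z\,e\cos\theta+O(k^{-1}),\qquad \nabla_{\mathbf k}\operatorname{div}_{\mathbf k}V=-g\,e'\cos\theta+O(k^{-1}).
$$
In $iV_T-\nabla_{\mathbf k}\operatorname{div}_{\mathbf k}V+\mu V-\mathsf AV-\mathsf B\bar V$, the leading component along $e$ vanishes by (3.4). The leading component along $e'$ vanishes by the definition of $g$. Derivatives of $z$ introduce only powers of $|T|$, which the spare factor $e^{\tau T/2}$ absorbs. This proves (3.8).

*Step 3: the nonlinear solution.* We solve the extended nonlinear equation on $[-T_*,0]$, writing $v=\eta V+w$ with $w(-T_*)=0$. The nonlinear terms have $Y$ norm at most $C\|v\|_Y^2$ when $\|v\|_Y\le1$. As long as $\|w(T)\|_Y\le\eta e^{(\sigma_*-\tau)T}$, estimates (3.7) and (3.8) give
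$$
\begin{aligned}
\|w(T)\|_Y&\le C\int_{-T_*}^Te^{(\sigma_*+\tau)(T-T')}\Big(\eta k^{-1}e^{(\sigma_*-\tau)T'}+\eta^2e^{2(\sigma_*-\tau)T'}\Big)dT'\\
&\le C\big(\eta e^{-\tau T_*}+\eta^2\big)e^{(\sigma_*-\tau)T}.
\end{aligned} \tag{3.9}
$$
Here we have used $3\tau<\sigma_*$ and $k=e^{3\tau T_*}$. For small fixed $\eta$ and large $T_*$, this improves the assumed bound. So the solution exists on the whole interval and satisfies (3.9).

Define $U(T)=e^{-i\mu T}\big(\Phi+v^\sharp(T-T_*)\big)$. By (3.6) and the choice of $\tau$,
$$
\|U(0)-\Phi\|_{H^s}\le Ce^{-(\sigma_*-(3s+1)\tau)T_*}\le\delta,\qquad \|U(T)\|_{H^s}\le Ce^{3s\tau T_*}\le\delta^{-1}
$$
for small $\delta$. The $W$ norm of $U$ is bounded independently of $\delta$.

*Step 4: distance from the orbit.* Let $\tilde U=e^{i\mu T_*}U(T_*)$. The symbol $o(1)$ refers to $\delta\to0$.

In Case (i), $v$ is independent of $\theta$, and $\tilde U=\Phi+\eta V(0)+O(\eta^2)+o(1)$ in $H^2$. Thus
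$$
\mathcal F(\tilde U)=i\eta\mathcal LV(0)+O(\eta^2)+o(1)\quad\text{in }L^2 .
$$
On sets bounded in $L^\infty$, the map $\mathcal F$ is Lipschitz from $L^2$ to $H^{-2}$, and it vanishes on $\mathcal O$. Since $\mathcal LV(0)\ne0$, the $L^2$ distance from $\tilde U$ to $\mathcal O$ is at least $C^{-1}\eta-C\eta^2-o(1)$.

In Case (ii), $\tilde U=\Phi+\eta f+O(\eta^2)+o(1)$ in $L^2$, where $f=\chi\zeta\,e\cos(\mathbf k\cdot x)$. As $k\to\infty$,
$$
\|f\|_{L^2}^2\to\tfrac12\|\chi\zeta\|_{L^2}^2,\qquad \|f\|_{H^{-1}}\to0 .
$$
The orbit is bounded in $H^1$, so pairing $\tilde U-\Phi'$ with $f$ gives the same lower bound, uniformly for $\Phi'\in\mathcal O$.

Fixing $\eta$ sufficiently small completes the proof. $\square$

## 4. Consequences for the lattice

We return to the variables of Section 2. This changes constants, but not $T$, $\mu$ or $\sigma_e$.

### 4.1 Lifetime of an envelope wave

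**Theorem 6.** *Let $\Phi$ be any solitary wave and let $0<\sigma<\sigma_e$. There are $\kappa_0,\eta_1,C>0$ such that the following statements hold for each $0<\kappa\le\kappa_0$ and all sufficiently small $\epsilon$.*

*(a) Every solution of (2.1) with $\|Z(0)-\mathcal S\Phi\|_\epsilon\le\epsilon^\kappa$ satisfies*
$$
\|Z(t)-e^{-i(\omega+\epsilon^2\mu)t}\mathcal S\Phi\|_\epsilon\le C\epsilon^{\kappa/2}\qquad\text{for } 0\le t\le\frac{\kappa}{C}\,\epsilon^{-2}\log\frac1\epsilon .
$$

*(b) One of these solutions satisfies*
$$
\inf_{\Phi'\in\mathcal O}\epsilon\|Z(t)-\mathcal S\Phi'\|_{\ell^2}\ge\eta_1\qquad\text{at some time } 0<t\le\frac{\kappa}{\sigma}\,\epsilon^{-2}\log\frac1\epsilon .
$$

By (2.5), $\epsilon\|\mathcal S\Phi\|_{\ell^2}$ is bounded above and below as $\epsilon\to0$. The change in (b) is therefore a fixed fraction of the norm of the whole wave.

*Proof.* For (a), take $\kappa_0\le1$ and apply Theorem 1 to $U=e^{-i\mu T}\Phi$, for which $M$ and $M_1$ are fixed.

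For (b), choose $\sigma'\in(\sigma,\sigma_e)$. Apply Theorem 5 with rate $\sigma'$, $s=8$ and $\delta=c\epsilon^\kappa$. By (2.5), a small fixed $c$ ensures that the data $Z(0)=\mathcal SU(0)$ satisfy the hypothesis of (a).

We now use Theorem 1 with $\rho=0$, $M_1=\delta^{-1}$ and $T_0=T_*$. The error at $t=T_*/\epsilon^2$ is at most $C\epsilon\,\delta^{-9-C/\sigma'}$. This tends to zero provided that $\kappa_0(9+C/\sigma')<1$. By (2.5), for all $\Phi'\in\mathcal O$,
$$
\epsilon\|Z(t)-\mathcal S\Phi'\|_{\ell^2}\ge C^{-1}\eta_0-C\epsilon\delta^{-1}-o(1).
$$
Finally, $T_*\le(\kappa/\sigma)\log(1/\epsilon)$ for small $\epsilon$. $\square$

### 4.2 Floquet instability of exact breathers

Theorem 6 does not by itself exclude a stable exact breather close to the envelope wave. We now exclude this for time-reversible breathers, working directly with (2.1). Unmarked norms and inner products are those of $\ell^2$.

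**Theorem 7.** *Let $\beta>0$, $M>0$ and $0<c_0<1/\sqrt3$. There is $\eta>0$ with the following property. Let $q\in C^2(\mathbb R;\ell^2)$ be a nonzero solution of (2.1) that is even in $t$ and has period $2\pi/\omega_b$. Let $\phi$ be its coefficient of $\cos\omega_bt$, and put $\Delta=\omega_b^2-\omega^2$. Suppose that*
$$
0<\Delta\le\eta,\qquad \sup_t\|q(t)\|_{\ell^\infty}^2\le M\Delta,\qquad 
\big|\phi^K(\mathbf r)^2-\phi^K(\mathbf r')^2\big|\le\eta\Delta
$$
*for all $K$ and all adjacent cells $\mathbf r,\mathbf r'$. Then the linearisation about $q$ has a nonzero solution $e^{\sigma t}p(t)$, where $p$ is real, $\ell^2$-valued and $2\pi/\omega_b$-periodic, and*
$$
\sigma\ge c_0(\omega_b-\omega).
$$

*Proof.* Constants depend only on $M$ and the lattice parameters. Write
$$
V=\tfrac34\beta\phi^2,\qquad \mathcal H=\Delta+\mathcal K,\qquad \|w\|_{\mathcal H}^2=\langle\mathcal Hw,w\rangle,
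$$
where $V$ acts by multiplication. We have $0\le V\le C\Delta$ and $\Delta\|w\|^2\le\|w\|_{\mathcal H}^2$.

*Step 1: the higher harmonics are small.* The cosine coefficients of $q$ satisfy
$$
(n^2\omega_b^2-\omega^2+\mathcal K)q_n=\beta(q^3)_n .
$$
For $n\ne1$, a Neumann series bounds the inverse of the operator on the left by $C/(1+n^2)$, on both $\ell^2$ and $\ell^\infty$. In either norm, therefore,
$$
\sup_t\|q-\phi\cos\omega_bt\|\le C\Delta\sup_t\|q\| .
$$
In particular $\phi\neq0$.

Let $y=\frac12\big(q(t)+q(t+\pi/\omega_b)\big)$, which contains the even harmonics. The corresponding part of $q^3$ is bounded pointwise by $3M\Delta|y|$. The same argument gives $\sup\|y\|\le C\Delta\sup\|y\|$, so $y=0$. Thus $q$ has only odd harmonics, and
$$
3\beta q^2=4V\cos^2\omega_bt+O(\Delta^2)\ \text{ uniformly},\qquad 
\|(\mathcal H-V)\phi\|\le C\Delta^2\|\phi\| . \tag{4.1}
$$

*Step 2: a cell with the critical intensity.* Pairing the second relation in (4.1) with $\phi$ gives
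$$
\|S_1\phi\|\le C\sqrt\Delta\,\|\phi\|,\qquad \langle V\phi,\phi\rangle\ge\Delta(1-C\Delta)\|\phi\|^2 .
$$
Three real numbers with sum $S$ and sum of squares $R^2$ have sum of fourth powers at most $\frac12R^4+C|S|R^3$, because the sum equals $\frac12R^4$ when $S=0$. Applying this in each cell gives
$$
\langle V\phi,\phi\rangle\le\tfrac12\|\phi\|^2\max_{\mathbf r}\sum_KV^K(\mathbf r)+C\Delta^{3/2}\|\phi\|^2 .
$$
Hence some cell has $\sum_KV^K\ge2\Delta(1-C\sqrt\Delta)$. In that cell, two of the three values have mean at least $\frac23\Delta(1-C\sqrt\Delta)$. By rotational symmetry we may take these to be $V^B$ and $V^C$.

Their mean tends to zero at infinity and changes by at most $C\eta\Delta$ between adjacent cells. So there is a cell $\mathbf r_0$ with
$$
\big|\tfrac12(V^B+V^C)(\mathbf r_0)-\tfrac23\Delta\big|\le C\sqrt\eta\,\Delta . \tag{4.2}
$$

*Step 3: a flat-band test function.* Fix a nonzero smooth real function $\chi$ of compact support, and put
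$$
c(\mathbf r)=(-1)^n\chi\big(\sqrt\eta\,(\mathbf r-\mathbf r_0)\big),\qquad \mathbf r=(m,hn).
$$
Let $\mathsf T_Kc(\mathbf r)=c(\mathbf r+d_K)$. For $K\in\{B,C\}$ we have $\|\mathsf T_K^{\pm1}c+c\|\le C\sqrt\eta\|c\|$. The finitely supported function
$$
u=\big((\mathsf T_B-\mathsf T_C)c,\ (\mathsf T_C-1)c,\ (1-\mathsf T_B)c\big)
$$
satisfies $S_1u=S_2u=0$, so $\mathcal Hu=\Delta u$. It differs from $(0,-2c,2c)$ by at most $C\sqrt\eta\|c\|$ in $\ell^2$.

On the support of $c$, each $V^K$ differs from $V^K(\mathbf r_0)$ by at most $C\sqrt\eta\Delta$. With $V_0=(V^B-V^C)(\mathbf r_0)=O(\Delta)$, equation (4.2) then gives
$$
\big\|(V-\tfrac23\mathcal H)u+V_0\,(0,c,c)\big\|\le C\sqrt\eta\,\Delta\|c\| .
$$
For any $w\in\ell^2$, shifting the summation index gives
$$
\langle c,(S_1-S_2)w\rangle=2\langle c,w^B+w^C\rangle+O(\sqrt\eta)\|c\|\,\|w\| .
$$
Also $\|S_jw\|\le C\|w\|_{\mathcal H}$ and $\|c\|\le\|u\|=\Delta^{-1/2}\|u\|_{\mathcal H}$. Combining these estimates, and using $\Delta\le\eta$, we find
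$$
\big|\langle(V-\tfrac23\mathcal H)u,w\rangle\big|\le C\sqrt\eta\,\|u\|_{\mathcal H}\|w\|_{\mathcal H}. \tag{4.3}
$$

Let $X$ be any finite set of nodes containing the support of $u$. Compressed to $\mathbb R^X$, the problem $Vw=\nu\mathcal Hw$ is self-adjoint in the $\mathcal H$ inner product. By (4.3), it has an eigenvalue $\nu_0$ with
$$
|\nu_0-\tfrac23|\le C\sqrt\eta .
$$

*Step 4: counting negative directions.* The function $e^{\sigma t}p$ solves the linearised equation exactly when
$$
\mathcal M_\sigma p:=\big[-(\partial_t+\sigma)^2-\omega^2+\mathcal K-3\beta q^2\big]p=0 .
$$
Let $(\cdot,\cdot)_*$ be twice the time average of the $\ell^2$ inner product, with norm $\|\cdot\|_*$. Let $E$ consist of the real trigonometric polynomials supported on $X$ that contain only odd harmonics, up to a given order. Write $\dim E=2d$.

Split $p\in E$ into parts $p_+$ and $p_-$ that are even and odd in $t$. Since $q^2$ is even, the bilinear form $(\mathcal M_\sigma p,\tilde p_+-\tilde p_-)_*$ is symmetric for real $\sigma$. Its quadratic form is
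$$
Q_\sigma(p)=((\mathcal M_0-\sigma^2)p_+,p_+)_*-((\mathcal M_0-\sigma^2)p_-,p_-)_*+4\sigma(\dot p_+,p_-)_* .
$$
For large $\sigma$, the terms in $\sigma^2$ dominate, so $Q_\sigma$ has exactly $d$ negative directions.

Now take $\sigma_1=c_0(\omega_b-\omega)$, so that $2\omega_b\sigma_1=c_0\Delta(1+O(\Delta))$. Consider
$$
p=f\cos\omega_bt+g\sin\omega_bt+p',
$$
where:

- $f$ lies in the span of the eigenvectors from Step 3 with $\nu\ge\nu_0$;
- $g$ lies in the span of those with $\nu\le\nu_0$;
- $p'$ is any combination of the higher sine harmonics in $E$.

The eigenvalue $\nu_0$ is counted twice, so these functions form a space of dimension at least $d+1$.

By (4.1), averaging $3\beta q^2$ produces $3V$ on the first cosine harmonic and $V$ on the first sine harmonic, with errors $O(\Delta^2)$. On $p'$, the operator $-\partial_t^2-\omega^2+\mathcal K$ is at least $8\omega^2$. The coupling between $g$ and $p'$ is $O(\Delta)\|g\|\|p'\|_*$, which we absorb by Young's inequality. Therefore
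$$
\begin{aligned}
Q_{\sigma_1}(p)&\le\langle(\mathcal H-3V)f,f\rangle-\langle(\mathcal H-V)g,g\rangle-4\omega_b\sigma_1\langle f,g\rangle+C\Delta^2(\|f\|^2+\|g\|^2)-\omega^2\|p'\|_*^2\\
&\le-(3\nu_0-1-C\Delta)\|f\|_{\mathcal H}^2-(1-\nu_0-C\Delta)\|g\|_{\mathcal H}^2+2c_0(1+C\Delta)\|f\|_{\mathcal H}\|g\|_{\mathcal H}-\omega^2\|p'\|_*^2 .
\end{aligned}
$$
As $\eta\to0$, we have $(3\nu_0-1)(1-\nu_0)\to\frac13>c_0^2$. For small $\eta$, independently of $E$, the form $Q_{\sigma_1}$ is thus negative definite on a space of dimension at least $d+1$.

The number of negative directions must change as $\sigma$ increases. Hence there are $\sigma>\sigma_1$ and $p\in E$, with $\|p\|_*=1$, such that $(\mathcal M_\sigma p,\tilde p)_*=0$ for every $\tilde p\in E$.

*Step 5: removing the truncation.* Taking $\tilde p=\dot p$ gives
$$
2\sigma\omega_b\le2\sigma\|\dot p\|_*\le3\beta\|q^2p\|_*\le C\Delta .
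$$
So $\sigma$ and $\|\dot p\|_*$ are bounded, while $\|q^2p\|_*$ is bounded away from zero, uniformly in $E$.

Let the spaces $E$ exhaust all nodes and all odd harmonics. Along a subsequence, $\sigma$ converges and $p$ converges weakly in $H^1_{\rm per}(\ell^2)$. Since $q$ tends to zero at spatial infinity uniformly in $t$, multiplication by $q^2$ is compact from this space to $L^2_{\rm per}(\ell^2)$. The limit is therefore nonzero. Multiplication by $q^2$ preserves odd harmonics, so the limit solves $\mathcal M_\sigma p=0$, with $\sigma\ge\sigma_1$. $\square$

Suppose, in particular, that a family of even breathers satisfies
$$
q=2\epsilon\,\mathcal S\Phi\cos\omega_bt+o(\epsilon)\ \text{ uniformly},\qquad \omega_b=\omega+\epsilon^2(\mu+o(1)),
$$
for a real solitary wave $\Phi$, such as one of the vortices. The hypotheses of Theorem 7 then hold for small $\epsilon$. These breathers have real Floquet exponents of at least $\epsilon^2(\mu/\sqrt3-o(1))$, in agreement with Lemma 3.

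## 5. Conclusions

We have shown that the coupled NLS system of [1] describes the lattice, with relative error $O(\epsilon)$ for times of order $\epsilon^{-2}$. It has smooth solitary waves precisely for hard nonlinearities and frequencies above the flat band. Every one of them is nonlinearly unstable, including complex profiles and any without radial symmetry.

This answers the stability question of [1] negatively for smooth waves of finite norm. In the lattice, such a wave persists for a time of order $\epsilon^{-2}\log(1/\epsilon)$, after which a perturbation of relative size $\epsilon^\kappa$ can have changed it by a fixed fraction. In the regime of Theorem 7, a linearly stable reversible breather must have a jump in intensity of order $\omega_b-\omega$ between some pair of adjacent cells. The compact modes of [5–7] have such jumps.

We have not proved that the vortices continue to exact lattice breathers; Theorem 7 shows that any uniformly close, time-reversible continuation is unstable. Discontinuous solutions of (3.2), profiles of infinite norm and moving waves also lie outside our results.

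## References

1. J.A.D. Wattis, P.R. Gordoa, A. Pickering, Asymptotic analysis of discrete nonlinear localised modes in a kagome lattice, arXiv:2605.10231 (2026).
2. R.S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, *Nonlinearity* 7 (1994) 1623.
3. P. Kirrmann, G. Schneider, A. Mielke, The validity of modulation equations for extended systems with cubic nonlinearities, *Proc. Roy. Soc. Edinburgh A* 122 (1992) 85.
4. D. Bambusi, S. Paleari, T. Penati, Existence and continuous approximation of small amplitude breathers in 1D and 2D Klein–Gordon lattices, arXiv:0909.3467.
5. R.A. Vicencio, M. Johansson, Discrete flat-band solitons in the kagome lattice, *Phys. Rev. A* 87 (2013) 061803.
6. A. Hofstrand, Families of discrete breathers on a nonlinear kagome lattice, arXiv:2412.06932.
7. C. Shi, R. Parker, P.G. Kevrekidis, M.I. Weinstein, Stability theory of flat band solitons in nonlinear wave systems, arXiv:2511.05671.
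8. T. Bartsch, T. Dohnal, M. Plum, W. Reichel, Ground states of a nonlinear curl-curl problem in cylindrically symmetric media, arXiv:1411.7153.
9. A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, *Phys. Fluids A* 3 (1991) 2644.
10. S. Friedlander, W. Strauss, M. Vishik, Nonlinear instability in an ideal fluid, *Ann. Inst. H. Poincaré C* 14 (1997) 187.
11. Y. Lu, B. Texier, A stability criterion for high-frequency oscillations, arXiv:1307.4196.
12. J.-L. Joly, G. Métivier, J. Rauch, Coherent and focusing multidimensional nonlinear geometric optics, *Ann. Sci. École Norm. Sup.* 28 (1995) 51.
13. C.K.R.T. Jones, Instability of standing waves for non-linear Schrödinger-type equations, *Ergodic Theory Dynam. Systems* 8* (1988) 119.
14. M. Grillakis, Linearized instability for nonlinear Schrödinger and Klein–Gordon equations, *Comm. Pure Appl. Math.* 41 (1988) 747.
15. D.L. Bergman, C. Wu, L. Balents, Band touching from real-space topology in frustrated hopping models, *Phys. Rev. B* 78 (2008) 125104.
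16. J. Iaia, H. Warchall, Nonradial solutions of a semilinear elliptic equation in two dimensions, *J. Differential Equations* 119 (1995) 533.
17. J. Prüss, On the spectrum of $C_0$-semigroups, *Trans. Amer. Math. Soc.* 284 (1984) 847.
18. M.E. Taylor, *Partial Differential Equations I*, Springer, Chapter 5.
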